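# Absence of finite temperatures in generalized Schrödinger–Gibbs ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schrödinger–Gibbs ensemble gives each pure state the Boltzmann weight of its mean energy. Alonso *et al.* showed that its partition function does not factorize over noninteracting subsystems. One may hope to repair this by changing the weight, by rescaling the temperature with the size of the system, or by letting the weight depend on further extensive quantities.

In this work we prove that no such repair exists for quantum spin lattices. We allow an arbitrary, size-dependent function of the expectation values of any fixed number of extensive observables, which may contain interactions and need not commute. Every thermodynamic limit of such an ensemble is a mixture of the infinite-temperature state and of ground states of linear combinations of these observables. At all intermediate densities the fluctuations are macroscopic and factorization fails. Moreover, for every nontrivial translation-invariant finite-range Hamiltonian and every finite nonzero temperature, a single measurement distinguishes the canonical state from all these ensembles with exponentially small error.

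## I. INTRODUCTION

Schrödinger objected to founding statistical thermodynamics on energy eigenstates alone [1]. A direct way to follow him is to distribute the system over all pure states, with a weight determined by the mean energy. The exponential weight defines the Schrödinger–Gibbs (SG) ensemble [2,3], and a delta function defines its microcanonical counterpart [4]. The idea has since been revived as geometric quantum thermodynamics [5].

Alonso *et al.* [6] evaluated the SG partition function. From its low-temperature behavior they deduced that it does not factorize over noninteracting subsystems. Their argument concerns one weight, and it does not say what state the ensemble describes in the thermodynamic limit.

More is known when the mean energy is fixed. Wootters [7] and Fine [8] obtained non-Boltzmann occupation numbers, and Fine found that macroscopic systems condense into the ground state. Müller, Gross and Eisert [9] proved concentration theorems for one constraint, and noted that their bounds become trivial for many of the usual many-body spectra. The condensation transition has been studied further, by large-dimension approximations and numerically, by Reimann and Gemmer [10] and by White, Winer and Bernstein [11]. Willson, Heelweg and Willard [12] exhibit condensation for the exponential weight, and Miller [13] finds macroscopic energy fluctuations in mixed-state analogues.

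These works treat a single expectation value and particular weights, so they leave room for a better choice. Indeed, the Scrooge distribution [14,15] reproduces the canonical state exactly, and its density is a function of one expectation value, that of $e^{\beta H}$. Ensembles adapted to several expectation values have also been proposed [16]. The question is whether any weight built from *extensive* quantities can succeed. For commuting observables the constraint sets are polytopes in the occupation numbers. For noncommuting ones they are intersections of quadrics, for which even nonemptiness is a delicate matter [17].

In this work we answer the question in the negative, with no assumption on the weight, on commutativity, or on spectral gaps. The main tool is a finite-dimensional condensation theorem, proved by comparing volumes. One of its steps adapts the second-order open mapping method of control theory [18,19]. To our knowledge, none of Results 1–3 below has been obtained before in this generality.

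The paper is organized in the following way. Section II A defines the ensembles and Section II B states the condensation theorem. Section II C derives the main thermodynamic results, and Section II D explains their origin and the need for their hypotheses. Section III treats independent spins, and Section IV concludes. The longer arguments are in the appendices.

## II. ON THE SG ENSEMBLE AND ITS GENERALIZATIONS

### A. Description of the ensembles

Let $\mu$ be the unitarily invariant probability measure on the unit sphere of $\mathbb C^n$. We write $\tau=n^{-1}\mathrm{Tr}$, denote spectral projectors by $\mathbf 1(\cdot)$, and set $k_B=1$. The canonical state and the SG partition function of a Hamiltonian $H$ are

$$\rho_C=\frac{e^{-\beta H}}{\mathrm{Tr}\,e^{-\beta H}},\qquad Z^{SG}(\beta)=\int d\mu(\psi)\,e^{-\beta\langle\psi|H\psi\rangle}.\tag{2.1}$$

Given Hermitian operators $A_1,\dots,A_m$, a *generalized SG ensemble* is any probability density, with respect to $\mu$, of the form

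$$F(\psi)=f\big(\langle\psi|A_1\psi\rangle,\dots,\langle\psi|A_m\psi\rangle\big),\qquad \rho_f=\int d\mu\,F(\psi)\,|\psi\rangle\langle\psi| .\tag{2.2}$$

The weight $f\ge0$ is only required to be Borel measurable. Our bounds on $\rho_f$ will not depend on $f$. They therefore extend to limits of such ensembles, such as the microcanonical ones.

For the thermodynamic limit we use a periodic cubic lattice with $N=\ell^\nu$ sites, each of dimension $d\geq2$, so that $n=d^N$. A *local* operator $b$ acts on a fixed finite set of sites. Its translates $b_x$ define the density $\bar b=N^{-1}\sum_x b_x$, and we call $N\bar b$ *extensive*. For Hermitian traceless $b$, the number

$$\varsigma(b)=N\tau(\bar b^2)=\sum_x\tau(b_xb)\tag{2.3}$$

is independent of $N$ for large $N$. We call $b$ *nontrivial* if $\varsigma(b)>0$, that is, if $\bar b\neq0$.

On the lattice we fix local Hermitian operators $a_1,\dots,a_m$ and take $A_i=\bar a_i$. The weight may depend on $N$ in any way. Subtracting constants, dropping redundant observables and rescaling do not change the class (2.2). We may therefore assume that the $a_i$ are traceless, that every nonzero real combination of them is nontrivial, and that $\sum_i\|a_i\|^2\le1/4$.

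Let $K\subset\mathbb R^m$ be the compact convex set of vectors $\omega(a)=(\omega(a_1),\dots,\omega(a_m))$, where $\omega$ runs over the translation-invariant states of the infinite lattice. The infinite-temperature state, also denoted by $\tau$, gives the point $0$. We put

$$\mathcal G=\{\omega:\ \omega(a)\in\partial K\}.\tag{2.4}$$

By the supporting hyperplane theorem, this compact set consists of the invariant ground states of the interactions $\sum_i\lambda_ia_i$ with $(\lambda_1,\dots,\lambda_m)\ne0$. Convergence of states will always mean convergence on local operators.

### B. Quantum properties of the generalized distributions

In this subsection there is no lattice. The $A_i$ are arbitrary Hermitian matrices with $\sum_{i=1}^m\|A_i\|^2\le1/4$. Put $M=m+1$, $k=M^2+M+1$, $A_0=I/2$, and

$$\Lambda_\lambda=\sum_{i=0}^m\lambda_iA_i\qquad(\lambda\in\mathbb R^M),\tag{2.5}$$

so that $\|\Lambda_\lambda\|\le|\lambda|$.

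For $0<\epsilon\le1/8$, fix an $\epsilon$-net $\mathcal N$ of the unit sphere of $\mathbb R^M$ with $J\le(3/\epsilon)^M$ points. We call $\lambda\in\mathcal N$ *admissible* if $\Lambda_\lambda$ has fewer than $k$ eigenvalues below $-2\epsilon$, counted with multiplicity.

**Result 1.** *There is a constant $C_m$, depending only on $m$, with the following property. Suppose that $\tau(\Lambda_\lambda^2)\ge\epsilon$ for all unit vectors $\lambda$. Let $P$ be a projector of rank at most $r$, where*

$$1\le r\le\epsilon^{M+4}\,n/C_m .\tag{2.6}$$

*Then in every ensemble (2.2), except with probability at most $e^{-\epsilon^3n/128}$, the vector $\psi$ satisfies*

$$\|P\Lambda_\lambda\psi\|\le4\epsilon\quad\text{for some admissible }\lambda=\lambda(\psi).\tag{2.7}$$

The proof is in Appendix A. To see what the result means, write

$$\psi=\phi+\chi,\qquad\phi=\Pi_\lambda\psi,\qquad\Pi_\lambda=\mathbf 1(|\Lambda_\lambda|\le\sqrt\epsilon).\tag{2.8}$$

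Let $P_0$ be a projector such that $r=J\max(1,\operatorname{rank}P_0)$ satisfies (2.6). Define $g(x)=1/x$ for $|x|>\sqrt\epsilon$ and $g(x)=0$ otherwise. Let $P$ project onto the sum of the ranges of $g(\Lambda_\lambda)P_0$ over $\lambda\in\mathcal N$. Then $P_0\chi=P_0\,g(\Lambda_\lambda)P\Lambda_\lambda\psi$, and (2.7) gives

$$\|P_0\chi\|\le4\sqrt\epsilon .\tag{2.9}$$

Thus $\psi$ has two orthogonal parts. The part $\phi$ is an approximate null vector of an almost positive combination of the observables. The part $\chi$ avoids any small subspace that is prescribed in advance.

### C. Thermodynamical properties of the generalized distributions

We begin with the exponential weight, for which the non-factorization of Ref. [6] has a definite sign at every temperature. Let $H=H_1\otimes I+I\otimes H_2$, where the factors have dimension at least two and $H_1,H_2$ are not both scalar. Then

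$$Z^{SG}_{12}(\beta)<Z_1^{SG}(\beta)\,Z_2^{SG}(\beta)\qquad\text{for all }\beta\ne0 .\tag{2.10}$$

Indeed, in a product eigenbasis the numbers $|\psi_{ij}|^2$ are uniformly distributed on a simplex. Given the row sums $r_i$, the normalized rows are independent and uniform. Hence

$$Z_{12}^{SG}(\beta)=\mathbb E\Big[e^{-\beta\langle\psi|(H_1\otimes I)\psi\rangle}\prod_iZ_2^{SG}(\beta r_i)\Big].$$

Jensen's inequality gives $Z_2^{SG}(\beta r_i)\le Z_2^{SG}(\beta)^{r_i}$, so the product is at most $Z_2^{SG}(\beta)$. The same argument with columns bounds the remaining expectation by $Z_1^{SG}(\beta)$. Each step is strict when the corresponding Hamiltonian is not scalar, which proves (2.10). A different normalization of $\mu$ does not help, since an identity $Z^{SG}_{12}=cZ^{SG}_1Z^{SG}_2$ on an interval would continue analytically to $\beta=0$ and force $c=1$.

For a general weight the partition function can be absorbed into $f$, so the question must be asked of $\rho_f$ itself. We return to the lattice and use four facts, proved in Appendix B. The letters $c,C$ denote positive constants independent of $N$ and $f$, and $N$ is always large.

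* **(a)** For local Hermitian traceless $b$ and $t>0$, the projector $\mathbf 1(|\bar b|\ge t)$ has rank at most $ne^{-\kappa N}$ for some $\kappa>0$.
* **(b)** If $H=N\bar h$ with $h$ nontrivial, and $\beta>0$, then $\tau(e^{-\beta H})\ge e^{cN}$.
* **(c)** If $\lambda$ is admissible, then $\Lambda_\lambda\ge-2\epsilon-C/N$.
* **(d)** Suppose that, along a sequence of sizes tending to infinity, invariant density matrices $\sigma$ and unit vectors $\lambda$ satisfy $\Lambda_\lambda\ge-o(1)$ and $\mathrm{Tr}\,\sigma\Lambda_\lambda\le o(1)$. Then all limit points of $\sigma$ lie in $\mathcal G$.

Given $P_0$ of rank at most $ne^{-\kappa N}$, we choose

$$\epsilon=e^{-\alpha N},\qquad 0<(2M+4)\alpha<\min(\kappa,\log d).\tag{2.11}$$

For unit $\lambda$ we have $\tau(\Lambda_\lambda^2)=\lambda_0^2/4+N^{-1}\varsigma(\sum_{i\geq1}\lambda_ia_i)\ge c/N$. All the hypotheses of Section II B are therefore met. The decomposition (2.8)–(2.9) holds for every weight, except with probability at most $e^{-\sqrt n/128}$.

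**Result 2.** *For any sequence of weights, every limit point $\omega$ of $\rho_f$ has the form*

$$\omega=w\,\tau+(1-w)\int_{\mathcal G}\omega'\,d\pi(\omega'),\tag{2.12}$$

*where $0\le w\le1$ and $\pi$ is a probability measure. Along the corresponding subsequence, with $q=\omega(a)$,*

$$\liminf\ \sum_{i=1}^m\mathrm{Var}_{\rho_f}(\bar a_i)\ \ge\ \Delta(q)^2,\qquad\Delta(q)=\mathrm{dist}\big(q,\{0\}\cup\partial K\big).\tag{2.13}$$

To prove this, take a local Hermitian traceless $b$ and $P_0=\mathbf 1(|\bar b|\ge t)$. By (a) and (2.9) we have $\|\bar b\chi\|\le t+o(1)$, and hence

$$\langle\psi|\bar b\psi\rangle\le\langle\phi|\bar b\phi\rangle+2t+o(1).$$

Now apply (c) and (d) to translation averages of unit vectors in the ranges of the $\Pi_\lambda$. By compactness,

$$\langle\phi|\bar b\phi\rangle\le\|\phi\|^2\max_{\omega'\in\mathcal G}\omega'(b)+o(1),$$

uniformly in $\phi$ and in the admissible $\lambda$. We average over $\psi$, use the translation invariance of $\rho_f$, and let $N\to\infty$ and then $t\to0$. The outcome is

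$$\omega(b)\le\max\Big(\tau(b),\ \max_{\omega'\in\mathcal G}\omega'(b)\Big).$$

By the Hahn–Banach theorem, $\omega$ lies in the closed convex hull of the compact set $\{\tau\}\cup\mathcal G$. This is (2.12).

For (2.13), let $P_0$ project onto the sum of the ranges of the $\mathbf 1(|\bar a_i|\ge t)$. Then $\|\bar a_i\chi\|\le t+o(1)$ for every $i$. Since $\phi\perp\chi$,

$$\sum_i\|(\bar a_i-q_i)\psi\|^2=\sum_i\|(\bar a_i-q_i)\phi\|^2+|q|^2\|\chi\|^2+O(t)+o(1).$$

By (c) and (d), the vector of mean values of $\phi/\|\phi\|$ approaches $\partial K$ uniformly. The Cauchy–Schwarz inequality then bounds the sum on the right from below by $\|\phi\|^2\,\mathrm{dist}(q,\partial K)^2-o(1)$. Averaging and letting $t\to0$ proves Result 2.

Equation (2.13) is the general form of non-factorization. Cut the lattice into a fixed number $L$ of congruent blocks. In any state that is a product over the blocks, the sum of the variances is at most $1/(4L)+o(1)$. Consequently, whenever $q$ is a nonzero interior point of $K$ and $4L\Delta(q)^2>1$, the trace distance from $\rho_f$ to every such product state stays bounded away from zero. The extensive quantities $N\bar a_i$ have total variance of order $N^2$.

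We next compare these ensembles with canonical states. The Hamiltonian need not be one of the observables in the weight.

**Result 3.** *Let $H=N\bar h$ with $h$ nontrivial, and let $0<\beta<\infty$. There are $c>0$ and projectors $E_N$, independent of the weight, such that for all large $N$*

$$\mathrm{Tr}\,\rho_CE_N\ge1-e^{-cN},\qquad\sup_f\ \mathrm{Tr}\,\rho_fE_N\le e^{-cN}.\tag{2.14}$$

For the proof, take $P_0=\mathbf 1(|\bar h|\ge t)$. We have $\mathrm{Tr}\,\rho_C(I-P_0)\le e^{\beta tN}/\tau(e^{-\beta H})$, which by (b) is exponentially small for a small fixed $t$. Appendix C shows that $\rho_C$ also gives exponentially small probability to each $\Pi_\lambda$. More precisely, there is $c_1>0$, independent of $\alpha$, such that for all admissible $\lambda$

$$\mathrm{Tr}\,\rho_C(I-P_0)\le e^{-c_1N},\qquad\mathrm{Tr}\,\rho_C\Pi_\lambda\le e^{-c_1N}.\tag{2.15}$$

Choose $\alpha$ in (2.11) so that also $M\alpha\le c_1/4$, and define

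$$T=I-P_0+\sum_{\lambda\ \mathrm{admissible}}\Pi_\lambda,\qquad E_N=\mathbf 1(T\le e^{-c_1N/4}).$$

Then $\mathrm{Tr}\,\rho_CT\le(J+1)e^{-c_1N}\le e^{-c_1N/2}$, and Markov's inequality gives the first half of (2.14).

Each projector $\Pi$ in the sum defining $T$, including $I-P_0$, obeys $\|E_N\Pi\|^2\le\|E_NTE_N\|\le e^{-c_1N/4}$. Outside the exceptional event we write $\psi=\Pi_\lambda\psi+(I-P_0)\chi+P_0\chi$ and find

$$\|E_N\psi\|\le2e^{-c_1N/8}+4\sqrt\epsilon .$$

Averaging the square proves the second half.

Result 3 also gives a bound on the free energy. Let $S$ be the von Neumann entropy and $D$ the relative entropy. Monotonicity of $D$ under the measurement $\{E_N,I-E_N\}$ yields, for every weight,

$$\mathrm{Tr}\,\rho_fH-\beta^{-1}S(\rho_f)+\beta^{-1}\log\mathrm{Tr}\,e^{-\beta H}=\beta^{-1}D(\rho_f\|\rho_C)\ge\frac{cN}{2\beta}.\tag{2.16}$$

Every generalized SG ensemble thus exceeds the equilibrium free energy by an extensive amount.

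### D. The origin of the obstruction: volume in Hilbert space

Dilating $\mathbb C^n$ by a factor $1+\delta$ multiplies volumes by about $e^{2\delta n}$. Rearranging a vector inside a subspace of dimension $R$ changes them only by a factor $e^{O(R)}$, up to logarithms in the exponent. The weight cannot oppose a dilation if a rearrangement restores all the expectation values. Almost all the probability therefore sits on vectors for which no such rearrangement exists, and (2.7) is the Lagrange condition that describes them.

Extensivity enters through fact (a): a thermal state lives on an exponentially small fraction of the dimensions. It cannot be dropped, because the Scrooge weight, a function of $\langle\psi|e^{\beta H}\psi\rangle$, gives exactly $\rho_C$ [14,15]. Even control of the energy variance (compare Ref. [16]) is enough. Weights depending on $\langle H\rangle$ and $\langle H^2\rangle$ and concentrated near the points $(E_j,E_j^2)$, where the $E_j$ are the eigenvalues, approximate $\rho_C$ arbitrarily well.

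Nor can the number of observables be left unrestricted. For $N$ independent two-level systems, a weight depending on the $N$ individual energies can select the product eigenstates, and so it also approximates $\rho_C$.

Ref. [6] attributes non-factorization to entanglement of the SG density matrix. For noninteracting subsystems, however, any weight $f(\langle H\rangle)$ gives a $\rho_f$ that is diagonal in a product basis, and hence separable. Its correlations are classical, like those of the mixture (2.12).

## III. A SIMPLE EXAMPLE

### A. Weights depending on the total spin

Take $N$ spins $1/2$, and let the weight be any function of the three noncommuting components of the total spin. In units of the polarization $q=\omega(\vec\sigma_x)$, the set $K$ is the unit ball, and $\mathcal G$ consists of the fully polarized product states.

In this case Result 2 is a complete classification. The constant weight gives $\tau$. Weights concentrated near a point of the unit sphere give the corresponding polarized state. Convex combinations of weights and a diagonal argument then produce every state (2.12).

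For distinct sites, (2.12) gives $\omega(\vec\sigma_x\cdot\vec\sigma_y)=1-w\ge|q|$. Therefore

$$\omega(\vec\sigma_x\cdot\vec\sigma_y)-\omega(\vec\sigma_x)\cdot\omega(\vec\sigma_y)\ \ge\ |q|\,(1-|q|)\tag{3.1}$$

at every distance and for every weight, and the bound is attained. For independent spins in the canonical ensemble the left side is zero.

### B. Weights depending on the energy

For one observable there is also an explicit bound at every finite size. Let $n\ge3$, let $H$ have extreme eigenvalues $E_-<E_+$, and consider an eigenvector $|j\rangle$ with $E_-<E_j<E_+$. Let $\Omega$ be the density of $\langle\psi|H\psi\rangle$ under $\mu$.

The vector $p=(|\psi_i|^2)_i$ is uniform on a simplex. By the Brunn–Minkowski theorem, $\Omega^{1/(n-2)}$ is concave on $(E_-,E_+)$. For each interior $E$ there is therefore an affine function $l_E$, nonnegative on this interval, with $l_E(E)=1$ and $\Omega(x)\le\Omega(E)\,l_E(x)^{n-2}$ there.

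Weighting the uniform law by $np_j$ gives the law of $(1-t)p+te_j$, where $e_j$ is the $j$th vertex and $t$ is independent of $p$ with density $n(1-t)^{n-1}$. This follows by merging two coordinates of a uniform point in a simplex with $n+1$ vertices. Hence

$$\langle j|\rho_f|j\rangle=\int dE\,f(E)\int_0^1dt\,(1-t)^{n-2}\,\Omega\Big(\frac{E-tE_j}{1-t}\Big).$$

The inner integrand is at most $\Omega(E)\,[1-t\,l_E(E_j)]_+^{n-2}$, so that

$$\langle j|\rho_f|j\rangle\le\frac1{n-1}\int dE\,\frac{f(E)\,\Omega(E)}{l_E(E_j)}.\tag{3.2}$$

This is an exact one-sided form of the approximate occupation law of Refs. [7,8].

The function $l_E$ is at least $1$ at one endpoint and nonnegative at the other. Thus $l_E(E_j)\ge\min(E_j-E_-,E_+-E_j)/(E_+-E_-)$. For $N$ two-level systems with unit gap, the model of Ref. [6], every weight consequently satisfies

$$\mathrm{Tr}\,\rho_f\,\mathbf 1(H=s)\le\frac{N}{\min(s,N-s)}\,\frac{1}{2^N-1}\binom Ns,\qquad0<s<N.\tag{3.3}$$

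At a fixed intermediate energy density, no weight can raise the probability of a level above its infinite-temperature value by more than a constant factor.

## IV. CONCLUSION

We have shown that the failure found in Ref. [6] is shared by every distribution of pure states whose weight depends on a fixed number of extensive expectation values. In the thermodynamic limit these distributions contain only the infinite-temperature state and ground states. They do not factorize at intermediate densities, and they are exponentially well distinguishable from every canonical state of finite nonzero temperature.

Result 1 holds for arbitrary matrices that satisfy its nondegeneracy condition. Results 2 and 3 assume finite-dimensional sites and translation-invariant observables of finite range. The exponent in (2.14) comes in part from a compactness argument and is not explicit. We leave open how fast the number of local observables must grow with $N$ before a thermal state can be reproduced.

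## Appendix A: The condensation theorem

We prove Result 1. Here constants $C$ depend only on $m$. By (2.6) we have $n\ge C_mr\epsilon^{-M-4}$, and we take $C_m$ large enough for the numerical inequalities below. Define

$$Q(\psi,\varphi)=\big(\mathrm{Re}\langle\psi|A_i\varphi\rangle\big)_{i=0}^m,\qquad Q(\psi)=Q(\psi,\psi),\qquad\delta=\frac{\epsilon^3}{64},\qquad\theta=1-\delta .$$

Note that $|Q(\psi,\varphi)|\le\|\psi\|\|\varphi\|$. Let $\mathcal B$ be the open set of vectors with $1/2<\|\psi\|<1$ and $\|P\Lambda_\lambda\psi\|>4\epsilon\|\psi\|$ for every admissible $\lambda$. Its radial projection is the exceptional event.

**1. A small subspace.** Choose $v$ uniformly among the unit vectors orthogonal to the ranges of all the $A_iA_jP$. These ranges span at most $M^2r\le\epsilon n/2$ dimensions. The matrix $G_{ij}=\mathrm{Re}\langle v|A_iA_jv\rangle$ therefore satisfies, for unit $\lambda$,

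$$\lambda^T(\mathbb EG)\lambda=\mathbb E\|\Lambda_\lambda v\|^2\ge\frac{\epsilon n-M^2r}{n}\ge\frac\epsilon2 .$$

Each entry of $G$ has variance at most $2/n$, and $2M^2/n\le\epsilon^2/16$. We may thus fix $v$ with $G\ge\epsilon/4$.

Let $V$ be the complex span of the vectors $A_iA_jv$. It has dimension at most $M^2$, contains $v$ and all $A_jv$, and is orthogonal to $\operatorname{ran}P$.

Let $W$ be spanned by $V$, by $\operatorname{ran}P$, and by orthonormal eigenvectors for the $k$ lowest and the $k$ highest eigenvalues of each $\Lambda_\lambda$ with $\lambda\in\mathcal N$. Then

$$R=\dim W\le r+M^2+2kJ\le Cr\epsilon^{-M}.\tag{A1}$$

We put $W_1=W\cap V^\perp$, which contains $\operatorname{ran}P$.

**2. An upper bound on volumes.** Since $\tau(\Lambda_\lambda^2)\ge\epsilon$, each $\Lambda_\lambda$ with $\lambda\in\mathcal N$ has at least $\epsilon n/2\ge2k$ eigenvalues of modulus at least $\sqrt{\epsilon/2}\ge2\epsilon$. At least $k$ of them have the same sign. By the net property and the min–max principle, for every unit $\xi$ the compression of $\Lambda_\xi$ to $W$ has at least $k$ eigenvalues of modulus at least $\epsilon$.

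Fix $y\in W^\perp$, and let $x\in W$ have the Gaussian density $(R/\pi)^Re^{-R\|x\|^2}$. A standard complex Gaussian variable $z$ satisfies

$$\big|\mathbb E\,e^{i(u|z|^2+2\mathrm{Re}\,\bar\zeta z)}\big|\le(1+u^2)^{-1/2}\qquad(u\in\mathbb R,\ \zeta\in\mathbb C).$$

Diagonalizing the compression, we see that the characteristic function of $Q(y+x)$ at $\xi\in\mathbb R^M$ is bounded by $(1+\epsilon^2|\xi|^2/R^2)^{-k/2}$. As $k>M$, Fourier inversion bounds its density by $C(R/\epsilon)^M$. For every Borel set $X\subset\mathbb R^M$ it follows that

$$\mathrm{vol}\{x\in W:\|x\|\le1,\ Q(y+x)\in X\}\le\Gamma_+\,\mathrm{vol}\,X,\qquad\Gamma_+=C\Big(\frac R\epsilon\Big)^M\Big(\frac{e\pi}R\Big)^R.\tag{A2}$$

**3. Moving an exceptional vector.** Define the real $M\times M$ matrix $B(\varphi)_{ij}=\mathrm{Re}\langle\varphi|A_iA_jv\rangle$. It is real-linear in $\varphi$ and vanishes on $W_1$. Moreover $B(v)=G$ and $\|B(\varphi)\|\le\|\varphi\|$.

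We claim that for each $\psi\in\mathcal B$ there is $\varphi\in\psi+W$ with

$$Q(\varphi)=\theta Q(\psi),\qquad\|\varphi\|\le2,\qquad\|B(\varphi)^{-1}\|\le\gamma^{-1},\quad\text{where }\gamma=(\epsilon\delta/16)^M.\tag{A3}$$

The function $\det B(\psi+tv)/\det G$ is a monic polynomial of degree $M$ in $t$. By Chebyshev's bound, its modulus is at least $(\delta/2)^M$ at some $t\in[-\delta,\delta]$. For that $t$ put $\psi_1=\psi+tv$. Then $|\det B(\psi_1)|\ge(\epsilon\delta/8)^M$ and $\|B(\psi_1)\|\le2$, so the least singular value of $B(\psi_1)$ is at least $\gamma$.

Let $x_*$ minimize over $W_1$ the function

$$\Phi(x)=|Q(\psi_1+x)-\theta Q(\psi)|+\epsilon\|x\|^2,$$

and put $\varphi=\psi_1+x_*$. Since $\Phi(0)\le4\delta$, we have $\|x_*\|\le\epsilon/4$ and $\|\varphi-\psi\|\le\epsilon/2$. Also $B(\varphi)=B(\psi_1)$. Only the first equation in (A3) remains to be shown.

Suppose that $Q(\varphi)-\theta Q(\psi)\ne0$. Let $\xi$ be its direction, and choose $\lambda\in\mathcal N$ with $|\lambda-\xi|\le\epsilon$. Stationarity of $\Phi$ says that the projection of $\Lambda_\xi\varphi$ onto $W_1$ equals $-\epsilon x_*$. Hence

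$$\|P\Lambda_\lambda\psi\|\le\epsilon^2/4+\epsilon/2+\epsilon\le4\epsilon\|\psi\| .$$

Because $\psi\in\mathcal B$, this $\lambda$ is not admissible. The $k$ lowest eigenvalues of $\Lambda_\lambda$ are therefore below $-2\epsilon$.

As $k>M^2+M$, the span of the corresponding eigenvectors contains a unit vector $u$ orthogonal to $V$ and to all $A_i\varphi$. Then $u\in W_1$, $\langle u|\Lambda_\xi u\rangle<-\epsilon$, and $Q(\varphi+su)=Q(\varphi)+s^2Q(u)$ for real $s$. Choosing the phase of $u$ so that $\mathrm{Re}\langle x_*|u\rangle=0$, we obtain

$$\Phi(x_*+su)=\Phi(x_*)+s^2\big(\langle u|\Lambda_\xi u\rangle+\epsilon\big)+O(s^4).$$

This contradicts minimality and proves (A3).

**4. A lower bound on volumes.** Let $\varphi$ be as in (A3). The real subspace $U=\{\Lambda_\xi v:\xi\in\mathbb R^M\}$ of $W$ has dimension $M$. Let $U'$ be its real orthogonal complement in $W$. The map $\mathcal Lu=2Q(\varphi,u)$ on $U$ satisfies $\mathcal L\Lambda_\xi v=2B(\varphi)\xi$, and so $|\mathcal Lu|\ge2\gamma\|u\|$.

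Put $s_0=\gamma^2/40$. For $u'\in U'$ with $\|u'\|\le s_0$, consider $\Psi(u)=Q(\varphi+u'+u)$ on the ball $\|u\|\le\gamma/4$ of $U$. Its derivative differs from $\mathcal L$ by at most $\gamma$, and $|\Psi(0)-Q(\varphi)|\le\gamma^2/8$.

Let $O$ be the open ball of radius $\gamma^2/8$ around $Q(\varphi)$. For $z\in O$, the map $u\mapsto u-\mathcal L^{-1}(\Psi(u)-z)$ has Lipschitz constant at most $1/2$ and moves $0$ by at most $\gamma/8$. It therefore has a fixed point, so the image of $\Psi$ contains $O$.

Since $\Psi$ is $6$-Lipschitz, the preimage of a Borel set $X\subset O$ has volume at least $6^{-M}\mathrm{vol}\,X$. The allowed vectors $u'$ include a cube of side $s_0/\sqrt R$ in dimension $2R-M$. If $y$ is the component of $\psi$ in $W^\perp$, we conclude that

$$\mathrm{vol}\{x\in W:Q(y+x)\in X\}\ge\Gamma_-\,\mathrm{vol}\,X,\qquad\Gamma_-=6^{-M}(s_0^2/R)^R.\tag{A4}$$

Let $X_y=Q(\mathcal B\cap(y+W))$, which is $\sigma$-compact. By (A3), countably many balls $O$ cover $\theta X_y$. Hence (A4) holds for every Borel set $X\subset\theta X_y$.

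**5. Comparison.** For $z\in\mathbb R^M$, put $\tilde f(z)=f(z_1/2z_0,\dots,z_m/2z_0)$ if $1/4<2z_0<1$, and $\tilde f(z)=0$ otherwise. The integral $\mathcal I=\int_{\mathbb C^n}\tilde f(Q(\psi))\,d\psi$ is finite and positive. The exceptional probability is $\mathcal I^{-1}\int_{\mathcal B}\tilde f(Q(\psi))\,d\psi$. Using (A2) and then (A4), we find

$$\begin{aligned}\int_{\mathcal B}\tilde f(Q(\psi))\,d\psi&\le\Gamma_+\int_{W^\perp}dy\int_{X_y}\tilde f(z)\,dz=\frac{\Gamma_+}{\theta^{M}}\int_{W^\perp}dy\int_{\theta X_y}\tilde f(z/\theta)\,dz\\&\le\frac{\Gamma_+}{\Gamma_-\theta^M}\int_{\mathbb C^n}\tilde f\big(Q(\psi)/\theta\big)\,d\psi=\frac{\Gamma_+}{\Gamma_-}\,\theta^{\,n-M}\,\mathcal I .\end{aligned}$$

The last step is the substitution $\psi\to\sqrt\theta\,\psi$. By (A1) and (2.6),

$$\log(\Gamma_+/\Gamma_-)\le CR\log(1/\epsilon)\le Cr\epsilon^{-M-1}\le\delta n/4,$$

while $\theta^{\,n-M}\le e^{-3\delta n/4}$. The exceptional probability is thus at most $e^{-\delta n/2}=e^{-\epsilon^3n/128}$, as claimed.

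## Appendix B: Elementary lattice estimates

These arguments are standard, and we give them to keep the paper self-contained.

**(a)** Assume $\|b\|\le1$. Divide the translates of $b$ into a bounded number $g$ of classes, with disjoint supports inside each class. Convexity of $X\mapsto\log\tau(e^X)$ and Hoeffding's lemma give $\log\tau(e^{sN\bar b})\le gNs^2/2$. Chernoff's inequality then yields $\tau(\mathbf 1(|\bar b|\ge t))\le2e^{-Nt^2/(2g)}$.

**(b)** Assume $\|h\|\le1$. Choose a set $X$ of at least $cN$ sites such that no translate of $h$ overlaps two of the $h_x$ with $x\in X$. For $0<s<1$, the state $\sigma=n^{-1}\prod_{x\in X}(I-sh_x)$ has $\mathrm{Tr}\,\sigma H=-s|X|\varsigma(h)$. The inequality $\log(1+z)\le z$ gives $D(\sigma\|I/n)\le s^2|X|$. The Gibbs variational principle now implies

$$\log\tau(e^{-\beta H})\ge|X|\,\big(\beta s\,\varsigma(h)-s^2\big),$$

and we take $s$ small.

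**(c)** Delete from $\Lambda_\lambda$ the local terms that touch any of $k$ fixed sites. The change has norm $O(1/N)$, and every eigenvalue of the new operator has multiplicity at least $k$. By Weyl's inequality, the first and the $k$th eigenvalues of $\Lambda_\lambda$ differ by at most $C/N$. For admissible $\lambda$, the $k$th is at least $-2\epsilon$.

**(d)** Pass to a subsequence on which $\sigma\to\omega$ and $\lambda$ converges. In the limit, $\lambda_0/2+\sum_{i\geq1}\lambda_i\omega(a_i)\le0$. Any invariant state $\omega'$, restricted to a cube of side $\ell$, is a density matrix on the periodic lattice, and only a fraction $O(1/\ell)$ of the terms cross the boundary. Hence $\lambda_0/2+\sum_{i\geq1}\lambda_i\omega'(a_i)\ge0$.

Thus $\omega$ minimizes the mean value of $\sum_{i\geq1}\lambda_ia_i$. The vector $(\lambda_1,\dots,\lambda_m)$ is nonzero, since otherwise the two inequalities would also give $\lambda_0=0$.

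## Appendix C: Canonical states avoid ground spaces

We prove the second bound in (2.15). An invariant state is an *equilibrium state* if it maximizes $s(\omega)-\beta\omega(h)$, where $s$ is the entropy per site. The maximum equals $\lim N^{-1}\log\mathrm{Tr}\,e^{-\beta H}$. We use three known facts about finite-range interactions (Ref. [20], Secs. 5.3 and 6.2).

1. Equilibrium states satisfy the KMS condition, and KMS states of a spin lattice are faithful.
2. An invariant state that minimizes the mean energy of an interaction is a ground state of its dynamics. It satisfies $\omega(X^\dagger X)=0$ for every $X$ whose spectrum under that dynamics contains only energy-lowering frequencies.
3. For local $b$ one has $\|e^{zH}b_xe^{-zH}\|\le C$ for all sufficiently small $|z|$, uniformly in $N$ and $x$.

**No state in $\mathcal G$ is an equilibrium state.** Such a state would be a faithful ground state of a nontrivial $b=\sum_i\lambda_ia_i$. By fact 2 all energy-lowering operators would vanish, and so would their adjoints. The dynamics would then have spectrum $\{0\}$ and be trivial. This means that $\sum_x[b_x,X]=0$ for all local $X$. On a large periodic lattice $\bar b$ would be scalar, hence zero, contradicting $\varsigma(b)>0$.

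**A finite-size version.** There is $\eta>0$ such that, for large $N$, every invariant density matrix $\sigma$ and every unit $\lambda$ satisfy

$$\Lambda_\lambda\ge-\eta\quad\text{and}\quad D(\sigma\|\rho_C)\le\eta N\qquad\Longrightarrow\qquad\mathrm{Tr}\,\sigma\Lambda_\lambda\ge\eta .\tag{C1}$$

Otherwise there are counterexamples with $\eta\to0$ and $N\to\infty$. By (d), a subsequence converges to some $\omega\in\mathcal G$. Subadditivity of the entropy over cubes of fixed size gives $s(\omega)\ge\limsup S(\sigma)/N$. Since $D(\sigma\|\rho_C)=o(N)$, the state $\omega$ is an equilibrium state, which we have just excluded.

**An exponential bound.** Let $\Lambda=\Lambda_\lambda\ge-\eta$ with $|\lambda|=1$, and write $\rho=\rho_C$. For $u\ge0$ define

$$p(u)=\mathrm{Tr}\,\rho\,e^{-2u\Lambda}\ge e^{-2u},\qquad\sigma_u=\frac{e^{-u\Lambda}\rho\,e^{-u\Lambda}}{p(u)} .$$

By fact 3 we can fix $\zeta\in(0,1/2)$ with $\|\rho^{-\zeta}\Lambda\rho^{\zeta}\|\le C$. Then $Y=\rho^{-\zeta}e^{-u\Lambda}\rho^{\zeta}$ has norm at most $e^{Cu}$.

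The relative entropy is bounded by the sandwiched Rényi divergence of any order $\vartheta>1$ [21]. For $\vartheta=1/(1-2\zeta)$, in terms of the Schatten norm, this reads

$$D(\sigma_u\|\rho)\le\frac1{2\zeta}\log\|\rho^{-\zeta}\sigma_u\rho^{-\zeta}\|_\vartheta=\frac1{2\zeta}\log\frac{\|Y\rho^{1/\vartheta}Y^\dagger\|_\vartheta}{p(u)}\le\frac1{2\zeta}\log\frac{\|Y\|^2}{p(u)}\le C'u .$$

The states $\sigma_u$ are invariant, so (C1) applies for $u\le u_*=\eta N/C'$. In this range

$$(\log p)'(u)=-2\,\mathrm{Tr}\,\sigma_u\Lambda\le-2\eta,$$

and therefore $p(u_*)\le e^{-2\eta u_*}$.

For large $N$ we have $\sqrt\epsilon\le\eta/2$, and by (c) every admissible $\lambda$ has $\Lambda_\lambda\ge-\eta$. Since $\Pi_\lambda\le e^{2u_*\sqrt\epsilon}\,e^{-2u_*\Lambda_\lambda}$, we obtain

$$\mathrm{Tr}\,\rho_C\Pi_\lambda\le e^{-\eta u_*}=e^{-\eta^2N/C'}.$$

Neither $\eta$ nor $C'$ depends on $\alpha$, as (2.15) requires.
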